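\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rp}{\mathbb{R}^{n}_{+}}
\newcommand{\Rb}{\mathbb{R}^{n-1}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\nt}{\big|^{\mathrm{n.t.}}_{\partial\mathbb{R}^{n}_{+}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof for the BMO-Dirichlet problem]
{A short proof of the well-posedness of the BMO-Dirichlet problem
for elliptic systems in the upper half-space}
\author{Claude}
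\date{Autonomous unpublished manuscript}


\begin{abstract}
Martell, D.~Mitrea, I.~Mitrea, and M.~Mitrea showed that, for a strongly elliptic
second order system with constant complex coefficients, the Dirichlet problem in
$\Rp$ with data in $\BMO$ has exactly one solution for which
$|\nabla u|^2\,t\,dx'dt$ is a Carleson measure. They also characterized the
solutions with data in $\VMO$. We give a short proof of their theorem in full,
and of the Fatou theorem that accompanies it.

The proof uses no Hardy spaces, tent spaces, reproducing formula, or boundary
regularity theory. The mean oscillation of a solution on horizontal hyperplanes is
estimated by applying Taylor's formula to a function of one variable, and uniqueness
comes from Caccioppoli's inequality. Since the first estimate is local, it also shows
that the Carleson norm of the solution at small scales is comparable to the distance
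from the boundary datum to $\VMO$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the theorems}\label{S1}

In 1971 C.~Fefferman \cite{Fe} announced that membership in $\BMO$ can be read off
from the harmonic extension $u$ of a function: it holds precisely when
$|\nabla u(x',t)|^2\,t\,dx'dt$ is a Carleson measure (see also \cite{FS}).
E.~Fabes, R.~Johnson, and U.~Neri \cite{FJN} then took up the corresponding Dirichlet
problem, in which $u$ is not known beforehand to be a Poisson integral. The theory
was extended from the Laplacian to elliptic systems by J.M.~Martell, D.~Mitrea,
I.~Mitrea, and M.~Mitrea \cite{MMMM}. The purpose of this paper is to prove their
main theorem by elementary means. We first describe the setting.

Fix integers $n\geq2$ and $M\geq1$, and matrices $A_{ij}\in\CC^{M\times M}$ for
$1\leq i,j\leq n$. The system
\begin{equation}\label{L}
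Lu:=\sum_{i,j=1}^nA_{ij}\,\partial_i\partial_ju
\end{equation}
is assumed to satisfy the Legendre-Hadamard condition: for some $\kappa_o>0$,
\begin{equation}\label{LH}
\re\sum_{i,j=1}^n\xi_i\xi_j\,(A_{ij}\eta)\cdot\overline{\eta}
\geq\kappa_o|\xi|^2|\eta|^2,\qquad\forall\,\xi\in\R^n,\ \forall\,\eta\in\CC^M.
\end{equation}
No symmetry is assumed. Points of $\Rp$ are written $(x',t)$, with $x'\in\Rb$ and
$t>0$. By a \emph{null-solution} we mean a function
$u\in\mathscr{C}^\infty(\Rp,\CC^M)$ with $Lu=0$. Its nontangential trace $u\nt$ at
$x'$ is the limit of $u(y',t)$ as $(y',t)\to(x',0)$ within the cone
$|y'-x'|<\kappa t$, where the aperture $\kappa>0$ is arbitrary and fixed.
For $z\in\Rp$ we write $\tau_zu:=u(\cdot+z)$.

Cubes $Q\subset\Rb$ have sides parallel to the axes. The center, side-length, and
concentric dilates of $Q$ are denoted by $x'_Q$, $\ell(Q)$, and $\lambda Q$, and
$f_Q:=\fint_Qf$ is the mean of $f$ over $Q$. For
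$f\in L^1_{\rm loc}(\Rb,\CC^M)$ and $r>0$ set
\begin{equation}\label{def-osc}
\osc(f;r):=\sup_{\ell(Q)\leq r}\fint_Q|f-f_Q|\,dx',\qquad
\|f\|_*:=\sup_{r>0}\,\osc(f;r).
\end{equation}
The space $\BMO=\BMO(\Rb,\CC^M)$ is defined by $\|f\|_*<\infty$. Sarason's space
$\VMO$ consists of those $f\in\BMO$ for which $\osc(f;r)\to0$ as $r\to0^+$.
The corresponding quantities for $u\in\mathscr{C}^1(\Rp,\CC^M)$ are
\begin{equation}\label{def-omega}
\omega(u;r):=\sup_{\ell(Q)\leq r}
\Big(\int_0^{\ell(Q)}\!\!\fint_Q|\nabla u|^2\,t\,dx'dt\Big)^{\frac12},\qquad
\|u\|_{**}:=\sup_{r>0}\,\omega(u;r).
\end{equation}
The measure $d\mu_u:=|\nabla u|^2\,t\,dx'dt$ is a \emph{Carleson measure} if
$\|u\|_{**}<\infty$. It is a \emph{vanishing Carleson measure} if, in addition,
$\omega(u;r)\to0$ as $r\to0^+$.

Finally, let $P^L$ be the Agmon-Douglis-Nirenberg Poisson kernel of $L$, recalled in
Theorem~\ref{ADN}. With $\phi_t(x'):=t^{1-n}\phi(x'/t)$, the Poisson integral is
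\begin{equation}\label{def-P}
\PP f(x',t):=(P^L_t*f)(x')\quad\text{for }f\in L^1(\sigma),\qquad
d\sigma:=\frac{dx'}{(1+|x'|)^n}.
\end{equation}
The measure $\sigma$ is finite on $\Rb$, so $L^2(\sigma)\subset L^1(\sigma)$.

Here is the main theorem, which is \cite[Theorem~1.1]{MMMM}.

\begin{theorem}\label{T1}
Let $L$ be as in \eqref{L}-\eqref{LH}. For each $f\in\BMO$ the problem
\begin{equation}\label{BVP}
\left\{
\begin{array}{l}
u\in\mathscr{C}^\infty(\Rp,\CC^M),\quad Lu=0\ \text{ in }\ \Rp,\\[4pt]
\mu_u\ \text{ is a Carleson measure},\\[4pt]
u\nt=f\ \text{ a.e. in }\ \Rb,
\end{array}
\right.
\end{equation}
has exactly one solution $u$. With $C=C(n,L)\in(1,\infty)$, the following hold.
\begin{enumerate}
\item[(i)] $u=\PP f$ in $\Rp$.
\item[(ii)] $C^{-1}\|f\|_*\leq\|u\|_{**}\leq C\|f\|_*$.
\item[(iii)] $\sup_{\varepsilon>0}\|u(\cdot,\varepsilon)\|_*\leq C\|u\|_{**}$.
Also, $\|u(\cdot,\varepsilon)-f\|_*\to0$ as $\varepsilon\to0^+$ if and only if
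$\mu_u$ is a vanishing Carleson measure.
\item[(iv)] The following are equivalent: $f\in\VMO$; $\mu_u$ is a vanishing
Carleson measure; $\|\tau_zu-u\|_{**}\to0$ as $\Rp\ni z\to0$.
\end{enumerate}
In particular, the $\VMO$-Dirichlet problem, in which $f\in\VMO$ and $\mu_u$ is
required to be a vanishing Carleson measure, is well-posed. Its solution satisfies
{\rm (i)-(iii)}, and $u(\cdot,\varepsilon)\to f$ in $\BMO$ as $\varepsilon\to0^+$.
\end{theorem}

Uniqueness is obtained from a Fatou theorem, which collects
\cite[Theorems~1.2--1.4]{MMMM}.

\begin{theorem}\label{T2}
Let $L$ be as in \eqref{L}-\eqref{LH}. If $u$ is a null-solution with
$\|u\|_{**}<\infty$, then $f:=u\nt$ exists a.e. and belongs to $\BMO$, and
\begin{equation}\label{Fatou}
u=\PP f,\qquad C^{-1}\|f\|_*\leq\|u\|_{**}\leq C\|f\|_*,
\end{equation}
with $C=C(n,L)$. Modulo constants, the trace is a Banach space isomorphism from the
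space of such null-solutions onto $\BMO$. Furthermore, a function $g\in L^1(\sigma)$
lies in $\BMO$ if and only if $\mu_{\PP g}$ is a Carleson measure, and it lies in
$\VMO$ if and only if $\mu_{\PP g}$ is a vanishing Carleson measure.
\end{theorem}

All the assertions about $\VMO$ are proved at once, in the following quantitative form.

\begin{theorem}\label{T3}
Let $L$ be as in \eqref{L}-\eqref{LH}, let $f\in\BMO$, and set $u:=\PP f$. The numbers
\begin{gather*}
d_1:=\inf_{g\in\VMO}\|f-g\|_*,\qquad
d_2:=\lim_{r\to0^+}\osc(f;r),\qquad
d_3:=\lim_{r\to0^+}\omega(u;r),\\
d_4:=\limsup_{\Rp\ni z\to0}\|\tau_zu-u\|_{**},\qquad
d_5:=\limsup_{\varepsilon\to0^+}\|u(\cdot,\varepsilon)-f\|_*
\end{gather*}
are comparable, with constants depending only on $n$ and $L$.
\end{theorem}

The inequality $d_3\leq Cd_1$ is \cite[Theorem~1.10]{MMMM}, and the comparison of
$d_1$ with $d_2$ goes back to D.~Sarason \cite{Sa}. We also recover the density result
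\cite[Theorem~1.5]{MMMM}, whose modulus of continuity $\Upsilon_{\!\#}(s)$ is
comparable to $\ln(1+s)$.

\begin{corollary}\label{C4}
Every function in $\VMO$ is a limit in $\BMO$ of smooth functions $g\in\BMO$ such that
$\partial^\alpha g$ is bounded for $|\alpha|\geq1$ and, for all $|\alpha|\geq0$,
\[
|\partial^\alpha g(x')-\partial^\alpha g(y')|\leq C_{g,\alpha}\ln(1+|x'-y'|),
\qquad\forall\,x',y'\in\Rb.
\]
\end{corollary}

We turn to earlier work. The principal difficulty in Theorem~\ref{T1} is to bound mean
oscillations by the Carleson norm. In \cite{MMMM} this is done with a Calder\'on
reproducing formula for $P^L$ (derived from an $L^p$ Fatou theorem for $L$), the tent
space inequality of Coifman, Meyer, and Stein, the $H^1$-$L^1$ boundedness of a square
function, and the duality of $H^1$ and $\BMO$. The proof there also relies on estimates
up to the boundary for elliptic systems, on molecules, and on two of Sarason's
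characterizations of $\VMO$. For Schr\"odinger operators, X.T.~Duong, L.~Yan, and
C.~Zhang \cite{DYZ} avoid $H^1$ by testing against $L^2$ functions supported in a ball.
For the present systems, M.~Cao \cite[\S4]{Cao} also argues by $L^2$ duality, and bounds
the oscillation of $f$ on $Q$ by a series of Carleson averages of $\PP f$ over the
dilates $2^kQ$. Both arguments retain a reproducing formula, and both concern functions
already known to be Poisson integrals. Tent spaces are used again in the recent
treatment of Dunkl harmonic functions in \cite{DL}.

Our proof rests on two short lemmas. Lemma~\ref{slice} bounds the oscillation of
$u(\cdot,t)$ on $Q$ directly from the equation, with no kernel and no duality.
It replaces the results numbered 4.8--4.15 in \cite{MMMM}, and its local character takes
care of $\VMO$. Lemma~\ref{Liouville} is a Liouville theorem that needs only the interior
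Caccioppoli inequality, and it replaces the boundary estimates. Beyond textbook analysis
we quote two results: the existence of the kernel $P^L$, which enters the statement of
Theorem~\ref{T1}, and the John-Nirenberg inequality.

The techniques behind these lemmas are classical, and the contribution of this paper is
to show that they suffice. In Lemma~\ref{slice} we solve the equation for $\partial_t^2u$
and integrate by parts against the weight $t$. This device is familiar from estimates of
the nontangential maximal function by the square function; see B.~Dahlberg, C.~Kenig,
J.~Pipher, and G.~Verchota \cite{DKPV} and, under the Legendre-Hadamard condition,
M.~Dindo\v{s}, S.~Hwang, and M.~Mitrea \cite[\S2.3 and \S5]{DHM}. For harmonic functions,
Green's formula has long been used to compare $\BMO$ norms; see, e.g., \cite{Kn}.
Iterating Caccioppoli's inequality is a standard way to prove Liouville theorems
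(cf. \cite[Chapter~III]{Gi}). The existence proof is the argument of \cite{FS}, and the
use of vertical shifts and a weak limit follows \cite{FJN} and \cite{MMMM}.

The paper is arranged as follows. Standard facts are gathered in \S\ref{S2}, and
existence is proved in \S\ref{S3}. The two main lemmas and the Fatou result occupy
\S\ref{S4}. The statements above are deduced in \S\ref{S5}.

\section{Background and preliminary estimates}\label{S2}

From now on $L$ is as in \eqref{L}-\eqref{LH}. Constants denoted by $C$ depend only on
$n$, $L$, and any parameters shown as subscripts. We start with Caccioppoli's inequality
and the interior estimates.

\begin{lemma}\label{interior}
Let $w$ be smooth and satisfy $Lw=0$ in an open set $\Omega\subseteq\R^n$. Then for every
real-valued $\zeta\in\mathscr{C}^\infty_0(\Omega)$,
\begin{equation}\label{Cacc}
\int_\Omega\zeta^2|\nabla w|^2\leq C\int_\Omega|\nabla\zeta|^2|w|^2.
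\end{equation}
Also, for every ball $B(x,\rho)\subseteq\Omega$ and every integer $k\geq0$,
\begin{equation}\label{int}
|\nabla^kw(x)|\leq C_k\,\rho^{-k}\Big(\fint_{B(x,\rho)}|w|^2\Big)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem and \eqref{LH},
\[
\kappa_o\int|\nabla(\zeta w)|^2\leq
\re\int\sum_{i,j}A_{ij}\partial_j(\zeta w)\cdot\partial_i(\zeta\overline{w}).
\]
The last integrand differs from
$\sum_{i,j}A_{ij}\partial_jw\cdot\partial_i(\zeta^2\overline{w})$, whose integral is zero,
by at most $C|\zeta\nabla w|\,|\nabla\zeta|\,|w|+C|\nabla\zeta|^2|w|^2$. Since
$\zeta^2|\nabla w|^2\leq2|\nabla(\zeta w)|^2+2|\nabla\zeta|^2|w|^2$, Young's inequality
gives \eqref{Cacc}. For \eqref{int}, rescale to $\rho=1$, apply \eqref{Cacc} to the
successive derivatives of $w$ on shrinking balls, and use Sobolev's embedding.
\end{proof}

If $u$ is a null-solution, then \eqref{int}, applied to the first derivatives of $u$ in
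the ball $B((x',t),t/2)$, yields
\begin{equation}\label{Bloch}
t^k|\nabla^ku(x',t)|\leq C_k\,\omega(u;2t)\leq C_k\|u\|_{**},
\qquad\forall\,(x',t)\in\Rp,\ \forall\,k\geq1.
\end{equation}

The next result is due to S.~Agmon, A.~Douglis, and L.~Nirenberg \cite{ADN}.
See \cite[\S2]{Survey} for this formulation.

\begin{theorem}\label{ADN}
There is a function $P^L\in\mathscr{C}^\infty(\Rb,\CC^{M\times M})$ such that
\begin{equation}\label{P-prop}
|P^L(x')|\leq C(1+|x'|)^{-n},\qquad\int_{\Rb}P^L\,dx'=I_{M\times M},
\end{equation}
and such that the columns of $K(x',t):=P^L_t(x')$ are null-solutions.
\end{theorem}

These properties determine $P^L$, and they are the only ones we use.

\begin{lemma}\label{Poisson}
For every integer $k\geq0$,
\begin{equation}\label{K-est}
|\nabla^kK(x',t)|\leq C_k\,t^{1-k}(t+|x'|)^{-n},\qquad\forall\,(x',t)\in\Rp.
\end{equation}
If $f\in L^1(\sigma)$, then $\PP f$ is a null-solution and $(\PP f)\nt=f$ a.e.
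\end{lemma}

\begin{proof}
The case $k=0$ of \eqref{K-est} is \eqref{P-prop}, and the others follow from it by
\eqref{int} on $B((x',t),t/2)$. Hence $\PP f$ may be differentiated under the integral
sign, and it is a null-solution. If $x'$ is a Lebesgue point of $f$ and
$|y'-x'|<\kappa t$, then \eqref{P-prop} gives
\[
|\PP f(y',t)-f(x')|\leq C_\kappa\int_{\Rb}\frac{t\,|f(z')-f(x')|}{(t+|z'-x'|)^n}\,dz'.
\]
For fixed $\delta>0$, the region $|z'-x'|\geq\delta$ contributes $O(t)$. Splitting the
rest into dyadic annuli bounds its contribution by
$C_\kappa\sup_{\rho\leq\delta}\fint_{|z'-x'|<\rho}|f(z')-f(x')|\,dz'$.
Let $t\to0^+$, and then $\delta\to0^+$.
\end{proof}

We close the section with two facts about a function $f\in\BMO$ and a cube $Q$.
The John-Nirenberg inequality \cite{JN}, applied in $Q$, implies
\begin{equation}\label{JN}
\Big(\fint_Q|f-f_Q|^2\,dx'\Big)^{\frac12}\leq C\osc(f;\ell(Q)).
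\end{equation}
Next, comparing the means over consecutive dilates of $Q$ gives
$\fint_{2^kQ}|f-f_Q|\leq Ck\osc(f;2^k\ell(Q))$ for $k\geq1$. Summing over the sets
$2^kQ\setminus2^{k-1}Q$, we obtain
\begin{equation}\label{tail}
\ell(Q)\int_{\Rb\setminus Q}\frac{|f(y')-f_Q|}{|y'-x'_Q|^n}\,dy'
\leq C\sum_{k=1}^\infty k\,2^{-k}\osc(f;2^k\ell(Q)).
\end{equation}
In particular, $\BMO\subset L^1(\sigma)$.

\section{Proof of existence in Theorem~\ref{T1}}\label{S3}

In view of Lemma~\ref{Poisson}, existence reduces to a Carleson measure estimate.

\begin{proposition}\label{exist}
For every $f\in\BMO$ and every $r>0$,
\begin{equation}\label{upper}
\omega(\PP f;r)\leq C\sum_{k=1}^\infty k\,2^{-k}\osc(f;2^{k+1}r).
\end{equation}
Consequently $\|\PP f\|_{**}\leq C\|f\|_*$, and $\PP f$ solves \eqref{BVP}.
\end{proposition}

\begin{proof}
Set $\psi:=(\nabla K)(\cdot,1)$. By homogeneity,
$t\,(\nabla\PP g)(\cdot,t)=\psi_t*g$ for $g\in L^1(\sigma)$. We have $\int\psi=0$
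because $\PP$ preserves constants, and $|\psi|+|\nabla\psi|\leq C(1+|x'|)^{-n}$ by
\eqref{K-est}. Thus $|x'|^{1/2}\psi$ and $\nabla\psi$ are integrable, and
$|\widehat{\psi}(\xi')|\leq C\min\{|\xi'|^{1/2},|\xi'|^{-1}\}$. It follows that
$\int_0^\infty|\widehat{\psi}(t\xi')|^2\,dt/t\leq C$ for all $\xi'$. By Plancherel's
theorem,
\begin{equation}\label{SFE}
\int_{\Rp}|\nabla\PP g|^2\,t\,dx'dt\leq C\int_{\Rb}|g|^2\,dx',
\qquad\forall\,g\in L^2(\Rb,\CC^M).
\end{equation}

Let $S$ be the sum in \eqref{upper}, and let $\ell(Q)\leq r$. Write $f=f_{2Q}+g+h$,
where $g:=(f-f_{2Q})\mathbf{1}_{2Q}$. Then $\nabla\PP f=\nabla\PP g+\nabla\PP h$.
By \eqref{SFE} and \eqref{JN},
\[
\int_0^{\ell(Q)}\!\!\fint_Q|\nabla\PP g|^2\,t\,dx'dt
\leq C\fint_{2Q}|f-f_{2Q}|^2\,dx'\leq CS^2.
\]
For $x'\in Q$ and $t>0$, \eqref{K-est} and \eqref{tail} give
\[
|\nabla\PP h(x',t)|\leq C\int_{\Rb\setminus2Q}\frac{|f(y')-f_{2Q}|}{|y'-x'_Q|^n}\,dy'
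\leq\frac{CS}{\ell(Q)},
\]
so the contribution of $h$ is at most $CS^2$ as well.
\end{proof}

\section{Oscillation on hyperplanes and a Fatou result}\label{S4}

The goal of this section is the following converse to Proposition~\ref{exist}.

\begin{proposition}\label{trace}
Let $u$ be a null-solution with $\|u\|_{**}<\infty$. Then $f:=u\nt$ exists a.e. and
belongs to $L^2(\sigma)$, and $u=\PP f$. With $u(\cdot,0):=f$, every cube $Q$ satisfies
\begin{equation}\label{key}
\fint_Q\big|u(x',t)-u(x'_Q,\ell(Q))\big|^2\,dx'\leq C\,\omega(u;2\ell(Q))^2
\end{equation}
for $0\leq t\leq\ell(Q)$. Moreover,
\begin{equation}\label{lower}
\osc(u(\cdot,t);r)\leq C\,\omega(u;2\max\{r,t\}),\qquad\forall\,t\geq0,\ \forall\,r>0.
\end{equation}
\end{proposition}

We begin with \eqref{key} at positive heights, which is the heart of the proof.

\begin{lemma}\label{slice}
If $u$ is a null-solution with $\|u\|_{**}<\infty$, then \eqref{key} holds for every
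cube $Q$ and all $0<t\leq\ell(Q)$.
\end{lemma}

\begin{proof}
After a dilation we may assume that $\ell(Q)=1$. Put $m:=\omega(u;2)$ and
$v:=u-u(x'_Q,1)$. Take $\zeta\in\mathscr{C}^\infty_0(2Q)$ with $0\leq\zeta\leq1$,
$\zeta=1$ on $Q$, and $|\nabla\zeta|\leq C$. It suffices to show that
\[
\varphi(t):=\int_{\Rb}\zeta(x')^2\,|v(x',t)|^2\,dx'
\]
is at most $Cm^2$ on $(0,1]$. By \eqref{Bloch} we have $|\nabla v|\leq Cm$ at height
$1$, and hence $|v|\leq Cm$ on $2Q\times\{1\}$. Thus
\begin{equation}\label{top}
\varphi(1)+|\varphi'(1)|\leq Cm^2.
\end{equation}

Taking $\xi=e_n$ in \eqref{LH} shows that $A_{nn}$ is invertible. The equation can
therefore be written as
\[
\partial_t^2v=\sum_{j=1}^{n-1}\partial_jF_j,\qquad
F_j:=-A_{nn}^{-1}\Big(A_{nj}\,\partial_tv+\sum_{i=1}^nA_{ji}\,\partial_iv\Big),
\]
where $|F_j|\leq C|\nabla u|$. Integrating by parts in $x'$ and using Young's inequality,
we find
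\begin{align}\label{second}
\varphi''(t)&=2\int\zeta^2|\partial_tv|^2\,dx'
-2\re\sum_{j=1}^{n-1}\int F_j\cdot
\big(\zeta^2\partial_j\overline{v}+2\zeta(\partial_j\zeta)\,\overline{v}\big)\,dx'
\nonumber\\
&\leq\varphi(t)+C\int_{2Q}|\nabla u(x',t)|^2\,dx'.
\end{align}
Let $0<\delta\leq s\leq1$. By Taylor's formula, \eqref{top}, and \eqref{second},
\begin{align*}
\varphi(s)&=\varphi(1)-(1-s)\varphi'(1)+\int_s^1(t-s)\,\varphi''(t)\,dt\\
&\leq Cm^2+\frac12\max_{[\delta,1]}\varphi
+C\int_0^1\!\!\int_{2Q}|\nabla u|^2\,t\,dx'dt.
\end{align*}
The last term is at most $Cm^2$. The maximum is finite, since $\varphi$ is continuous on
$[\delta,1]$. Maximizing over $s\in[\delta,1]$ and absorbing gives
$\max_{[\delta,1]}\varphi\leq Cm^2$, with $C$ independent of $\delta$.
\end{proof}

Our second lemma is a Liouville theorem. The exponent $3/4$ in it could be replaced by any
number in $(1/2,1)$, both here and in its application.

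\begin{lemma}\label{Liouville}
A null-solution $w$ with $\sup_{\Rp}t^{-3/4}|w(x',t)|<\infty$ vanishes identically.
\end{lemma}

\begin{proof}
Let $D_R:=(-R,R)^{n-1}\times(0,R)$. Choose $\zeta\in\mathscr{C}^\infty_0((-2R,2R)^n)$
with $0\leq\zeta\leq1$, $\zeta=1$ on $D_R$, and $|\nabla\zeta|\leq C/R$. Choose also
$\chi\in\mathscr{C}^\infty(\R,[0,1])$ equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. Apply \eqref{Cacc} with the cutoff $\zeta(x',t)\chi(t/\delta)$. The term in
which $\chi$ is differentiated is at most
$C_{w,R}\,\delta^{-2}\int_0^{2\delta}t^{3/2}\,dt$, which tends to $0$ as $\delta\to0^+$.
Hence
\[
\|\nabla w\|_{L^2(D_R)}\leq CR^{-1}\|w\|_{L^2(D_{2R})}.
\]
Fix $h\in\Rb$ and set $\Delta_hw(x',t):=w(x'+h,t)-w(x',t)$. For $R>|h|$,
\[
\|\Delta_hw\|_{L^2(D_R)}\leq|h|\,\|\nabla w\|_{L^2(D_{2R})}
\leq C|h|R^{-1}\|w\|_{L^2(D_{4R})}.
\]
Since $\Delta_hw$ again satisfies the hypotheses of the lemma, we may iterate this $n$
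times:
\[
\|\Delta_h^nw\|_{L^2(D_R)}\leq C|h|^nR^{-n}\|w\|_{L^2(D_{4^nR})}
\leq C_{w,h}\,R^{\frac34-\frac n2}.
\]
As $n\geq2$, letting $R\to\infty$ gives $\Delta_h^nw=0$. So for each $(x',t)$ the sequence
$\mathbb{Z}\ni j\mapsto w(x'+jh,t)$ is a polynomial in $j$. It is bounded, and therefore
constant. Since $h$ is arbitrary, $w$ depends only on $t$. The equation now reads
$A_{nn}w''=0$, so $w=a+bt$, and the bound $|w|\leq C_w\,t^{3/4}$ on $(0,\infty)$ forces
$a=b=0$.
\end{proof}

This identifies the vertical shifts of $u$ as Poisson integrals.

\begin{lemma}\label{shift}
Let $u$ be a null-solution with $\|u\|_{**}<\infty$, let $\varepsilon>0$, and set
$f_\varepsilon:=u(\cdot,\varepsilon)$. Then
\begin{equation}\label{log}
|f_\varepsilon(x')-f_\varepsilon(y')|\leq C\|u\|_{**}\ln(1+|x'-y'|/\varepsilon),
\qquad\forall\,x',y'\in\Rb.
\end{equation}
In particular $f_\varepsilon\in L^2(\sigma)$. Moreover,
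\begin{equation}\label{rep}
u(x',t+\varepsilon)=\PP f_\varepsilon(x',t),\qquad\forall\,(x',t)\in\Rp.
\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{Bloch} along a vertical segment gives
\begin{equation}\label{vert}
|u(x',t+\varepsilon)-f_\varepsilon(x')|\leq C\|u\|_{**}\ln(1+t/\varepsilon).
\end{equation}
With $r:=|x'-y'|$, \eqref{Bloch} also gives
\[
|u(x',r+\varepsilon)-u(y',r+\varepsilon)|\leq C\|u\|_{**}\frac{r}{r+\varepsilon}
\leq C\|u\|_{**}\ln(1+r/\varepsilon).
\]
Together with \eqref{vert} for $t=r$, this proves \eqref{log}.
Since $\ln(1+s)\leq2s^{3/4}$, \eqref{log} and \eqref{P-prop} imply
\[
|\PP f_\varepsilon(x',t)-f_\varepsilon(x')|
\leq\int_{\Rb}|P^L(y')|\,|f_\varepsilon(x'-ty')-f_\varepsilon(x')|\,dy'
\leq C_{u,\varepsilon}\,t^{3/4}.
\]
By this and \eqref{vert}, Lemma~\ref{Liouville} applies to the difference of the two sides
of \eqref{rep}.
\end{proof}

It remains to let $\varepsilon$ tend to zero.

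\begin{proof}[Proof of Proposition~\ref{trace}]
By Lemma~\ref{slice}, $\int_Q|f_\varepsilon-f_1|^2\,dx'\leq C\|u\|_{**}^2$ for every unit
cube $Q$ and all $0<\varepsilon\leq1$. Multiply by $\sup_Q(1+|x'|)^{-n}$ and sum over a
grid of unit cubes. As $f_1\in L^2(\sigma)$, the family
$\{f_\varepsilon\}_{0<\varepsilon\leq1}$ is bounded in the Hilbert space $L^2(\sigma)$.
Let $f$ be its weak limit along some sequence $\varepsilon_j\to0^+$. For fixed $(x',t)$,
the linear map $g\mapsto\PP g(x',t)$ is bounded on $L^2(\sigma)$ by \eqref{K-est}.
Passing to the limit in \eqref{rep} therefore gives $u=\PP f$, and then $u\nt=f$ a.e. by
Lemma~\ref{Poisson}. Fatou's lemma extends \eqref{key} to $t=0$.

To prove \eqref{lower}, let $\ell(Q)\leq r$. If $t\leq\ell(Q)$, then \eqref{key} bounds
the mean oscillation of $u(\cdot,t)$ on $Q$ by $C\omega(u;2r)$. If $t>\ell(Q)$, then
\eqref{Bloch} bounds it by $C\ell(Q)\,t^{-1}\omega(u;2t)\leq C\omega(u;2t)$.
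\end{proof}

\section{Proofs of Theorems~\ref{T1}, \ref{T2}, \ref{T3}, and Corollary~\ref{C4}}
\label{S5}

Proposition~\ref{exist}, combined with \eqref{lower} for $t=0$, shows that
\begin{equation}\label{equiv}
C^{-1}\|g\|_*\leq\|\PP g\|_{**}\leq C\|g\|_*,\qquad\forall\,g\in\BMO.
\end{equation}
One further consequence of \eqref{key} is needed, namely a modulus of continuity for
translations.

\begin{lemma}\label{transl}
Let $f\in\BMO$ and $u:=\PP f$. For $z=(z',s)\in\Rp$ set $g_z:=u(\cdot+z',s)-f$. Then
\begin{equation}\label{mod}
\tau_zu-u=\PP g_z\qquad\text{and}\qquad\|g_z\|_*\leq C\,\omega(u;12|z|).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{exist}, the results of \S\ref{S4} apply to $u$, whose trace is $f$.
The identity follows from \eqref{rep}, since $\PP$ commutes with horizontal translations.
Put $r:=|z|$. By \eqref{lower} at the heights $s$ and $0$, we have
$\osc(g_z;r)\leq C\omega(u;2r)$, which handles cubes with $\ell(Q)\leq r$.

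If $r\leq\ell(Q)<2r$, then $Q$ and $Q+z'$ lie in $3Q$, and $s\leq\ell(3Q)$. Applying
\eqref{key} to $3Q$ at the heights $s$ and $0$ gives
$\fint_Q|g_z|\,dx'\leq C\omega(u;12r)$. Every larger cube splits into congruent cubes with
side-length in $[r,2r)$, so it obeys the same bound. Finally, the mean oscillation of
$g_z$ on $Q$ is at most $2\fint_Q|g_z|\,dx'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
For $g\in\VMO$ we have $\osc(f;r)\leq\|f-g\|_*+\osc(g;r)$, so $d_2\leq d_1$. Dominated
convergence in \eqref{upper} gives $d_3\leq Cd_2$. From \eqref{mod} and \eqref{equiv} we
get $d_4\leq Cd_3$ and, on taking $z=(0',\varepsilon)$, also $d_5\leq Cd_4$. Each
$u(\cdot,\varepsilon)$ lies in $\BMO$ by \eqref{lower} and is Lipschitz by \eqref{Bloch},
so it lies in $\VMO$. Hence $d_1\leq d_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Proposition~\ref{trace} and \eqref{equiv} give the first assertion. Together with
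Proposition~\ref{exist}, they show that the trace and $\PP$ are mutually inverse, bounded,
and preserve constants. Since $\BMO$ modulo constants is complete, the isomorphism
statement follows. Now let $g\in L^1(\sigma)$. By Lemma~\ref{Poisson} the trace of $\PP g$
is $g$, so $\|\PP g\|_{**}<\infty$ implies $g\in\BMO$. The converse is
Proposition~\ref{exist}. The claim about $\VMO$ is the equivalence of $d_2=0$ and $d_3=0$
in Theorem~\ref{T3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Proposition~\ref{exist}, $\PP f$ solves \eqref{BVP}, and by Proposition~\ref{trace}
every solution equals $\PP f$. This proves existence, uniqueness, and (i). Item (ii) is
\eqref{equiv}, and the estimate in (iii) follows from \eqref{lower}. The four conditions
compared in (iii) and (iv) are $d_2=0$, $d_3=0$, $d_4=0$, and $d_5=0$, which are
equivalent by Theorem~\ref{T3}. In particular, if $f\in\VMO$ then $\mu_{\PP f}$ is a
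vanishing Carleson measure and $\PP f(\cdot,\varepsilon)\to f$ in $\BMO$. This gives the
claims about the $\VMO$-Dirichlet problem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
Given $f\in\VMO$, let $u$ be its Poisson integral for, say, the Laplacian. By
Theorem~\ref{T1}, the smooth functions $g=u(\cdot,\varepsilon)$ lie in $\BMO$ and converge
to $f$ there. For $\alpha=0$ the required estimate follows from \eqref{log}. For
$|\alpha|\geq1$, the function $\partial^\alpha g$ is bounded and Lipschitz by
\eqref{Bloch}, and it remains to note that $\min\{1,s\}\leq2\ln(1+s)$ for $s\geq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg, {\it Estimates near the boundary for
solutions of elliptic partial differential equations satisfying general boundary
conditions, II}, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{Cao} M.~Cao, {\it The CMO-Dirichlet problem for elliptic systems in the upper
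half-space}, arXiv:2206.00318.

\bibitem{DKPV} B.E.J.~Dahlberg, C.E.~Kenig, J.~Pipher, and G.C.~Verchota, {\it Area
integral estimates for higher order elliptic equations and systems}, Ann. Inst. Fourier
(Grenoble) 47 (1997), 1425--1461.

\bibitem{DHM} M.~Dindo\v{s}, S.~Hwang, and M.~Mitrea, {\it The $L^p$ Dirichlet boundary
problem for second order elliptic systems with rough coefficients}, arXiv:1708.02289.

\bibitem{DYZ} X.T.~Duong, L.~Yan, and C.~Zhang, {\it On characterization of Poisson
integrals of Schr\"odinger operators with BMO traces}, arXiv:1306.0319.

\bibitem{DL} J.~Dziuba\'nski and R.~{\L}y\.zwa, {\it Poisson representations of Dunkl
harmonic functions satisfying a Carleson condition}, arXiv:2610.10956.

\bibitem{FJN} E.B.~Fabes, R.L.~Johnson, and U.~Neri, {\it Spaces of harmonic functions
representable by Poisson integrals of functions in BMO and $\mathcal{L}_{p,\lambda}$},
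Indiana Univ. Math. J. 25 (1976), 159--170.

\bibitem{Fe} C.~Fefferman, {\it Characterizations of bounded mean oscillation},
Bull. Amer. Math. Soc. 77 (1971), 587--588.

\bibitem{FS} C.~Fefferman and E.M.~Stein, {\it $H^p$ spaces of several variables},
Acta Math. 129 (1972), 137--193.

\bibitem{Gi} M.~Giaquinta, {\it Multiple Integrals in the Calculus of Variations and
Nonlinear Elliptic Systems}, Ann. of Math. Stud. 105, Princeton University Press, 1983.

\bibitem{JN} F.~John and L.~Nirenberg, {\it On functions of bounded mean oscillation},
Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem{Kn} G.~Knese, {\it Uchiyama's lemma and the John-Nirenberg inequality},
arXiv:1201.5354.

\bibitem{MMMM} J.M.~Martell, D.~Mitrea, I.~Mitrea, and M.~Mitrea, {\it The BMO-Dirichlet
problem for elliptic systems in the upper half-space and quantitative characterizations
of VMO}, Anal. PDE 12 (2019), 605--720. Results are numbered as in arXiv:1605.08326.

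\bibitem{Survey} J.M.~Martell, D.~Mitrea, I.~Mitrea, and M.~Mitrea, {\it Fatou-type
theorems and boundary value problems for elliptic systems in the upper half-space},
arXiv:1902.07907.

\bibitem{Sa} D.~Sarason, {\it Functions of vanishing mean oscillation},
Trans. Amer. Math. Soc. 207 (1975), 391--405.

\end{thebibliography}

\end{document}
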